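\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\q}{\mathbf q}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title[Control of underwater vehicles]{Control of underwater vehicles in flows with vorticity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lecaros and Rosier proved that an underwater vehicle whose position and velocity are locally controllable in a potential flow remains controllable in an inviscid flow {\em with vorticity}. We give a short proof of this theorem. The control and the fluid velocity are obtained together, from one application of Schauder's fixed-point theorem, so that no wellposedness theory for the fluid-structure system is needed. The solution has the same regularity as in the original result, under weaker assumptions on the initial vorticity.
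\end{abstract}

\maketitle

\section{Introduction}

Glass and Rosier \cite{GR} showed that a boat in a planar perfect fluid can be steered by two controls, which prescribe the flow through its hull. Lecaros and Rosier studied the same question for a vehicle in $\R^3$. They found sufficient conditions for controllability in a potential flow in \cite{LR1}. In \cite{LR2} they proved that controllability in a potential flow implies controllability in a flow with vorticity. This last theorem is our subject.

The only earlier proof that we know is the one in \cite{LR2}, which follows the plan of \cite{GR}. The Cauchy problem is solved for each control, and the solution is shown to be unique and to depend continuously on the control. It is then compared with the potential solution, and a topological lemma is applied to the end-point map. Most of the work goes into contraction estimates for the difference of two flows in weighted norms. In a related problem, Glass, Kolumb\'an and Sueur \cite{GKS} also single out uniqueness as a complication caused by vorticity. The control theorem, however, only asserts that {\em one} suitable trajectory exists. We construct that trajectory directly and never estimate the difference of two flows.

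We recall the model of \cite{LR2}, in a frame attached to the vehicle. The vehicle is a compact connected set $\cS\subset\R^3$, with mass $m_0>0$ and positive definite inertia matrix $J_0$. The fluid domain $\Omega=\R^3\setminus\cS$ is smooth and connected, and $n$ is its outward unit normal. The control $w(t)\in\R^m$ acts through given functions $\chi_1,\dots,\chi_m\in C^\infty(\partial\Omega)$ of mean zero. The fluid velocity $v$, the pressure $\q$, and the linear and angular velocities $l,r$ of the vehicle satisfy
\begin{align}
\partial_t v+((v-l-r\times y)\cdot\nabla)v+r\times v+\nabla\q&=0 &&\text{in }\Omega,\label{S1}\\
\dv v&=0&&\text{in }\Omega,\label{S2}\\
(v-l-r\times y)\cdot n&=\textstyle\sum_{j} w_j(t)\chi_j(y)&&\text{on }\partial\Omega,\label{S3}\\
v(t,y)&\to0&&\text{as }|y|\to\infty,\label{S4}
\end{align}
together with Newton's laws
\begin{equation}\label{S5}
m_0l'=\int_{\partial\Omega}\q\,n\,d\sigma-m_0r\times l,\qquad
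J_0r'=\int_{\partial\Omega}\q\,(y\times n)\,d\sigma-r\times J_0r .
\end{equation}
The center of mass $h\in\R^3$ and the attitude $\vec q\in\R^3$, $|\vec q\,|<1$, evolve by
\begin{equation}\label{S6}
h'=R(\vec q\,)\,l,\qquad {\vec q\,}'=\tfrac12\Big(\sqrt{1-|\vec q\,|^2}\,r+\vec q\times r\Big),
\end{equation}
where $R(\vec q\,)$ is the rotation given by the unit quaternion $\sqrt{1-|\vec q\,|^2}+\vec q$. We write $a=(h,\vec q\,)$ and $b=(l,r)$. The state $z=(a,b)$ of the vehicle ranges over the open set $\mathcal O=\{|\vec q\,|<1\}\subset\R^{12}$.

As in \cite{LR1,LR2}, a flow {\em without vorticity} is a potential flow, that is, one of the form \eqref{dec} below with $u=0$. The assumption of \cite{LR2} is the following.

\medskip
\noindent (H) {\em For each $T>0$ there are $\eta_0>0$ and a $C^1$ map $W$, from the open ball of radius $\eta_0$ about $0$ in $\R^{24}$ to $C^1([0,T];\R^m)$, such that the control $w=W(z^0,z^1)$ vanishes at $t=0$ and, in the flow without vorticity, takes the vehicle from $z(0)=z^0$ to $z(T)=z^1$.}
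\medskip

The weighted spaces $M^p_{s,\lambda}$ in the next statement are defined in Section 2.

\begin{theorem}\label{thm1}
If {\rm (H)} holds, there is $\eta>0$ with the following property. Let $p\in(3,4]$, $\delta\in[0,1-\frac3p)$ and $0<\alpha<\beta<1$. Let $(a^0,b^0),(a^1,b^1)\in\R^{12}$ satisfy $|a^0|<\eta$ and $|a^1|<\eta$, and write $b^0=(l_0,r_0)$. Let
\[
\omega_0\in C^{1,\beta}(\Ob)\cap M^p_{1,\delta+2}\cap M^p_{0,\delta+3},
\]
and let $v_0\in C^{2,\alpha}(\Ob)$ satisfy
\begin{equation}\label{v0}
\curl v_0=\omega_0,\quad \dv v_0=0\ \text{ in }\Omega,\qquad
v_0\cdot n=(l_0+r_0\times y)\cdot n\ \text{ on }\partial\Omega,\qquad \lim_{|y|\to\infty}v_0=0 .
\end{equation}
Then, for every sufficiently small $T>0$, there are a control $w\in C^1([0,T];\R^m)$ with $w(0)=0$ and a classical solution of \eqref{S1}--\eqref{S6} on $[0,T]$ such that
\[
v(0)=v_0,\qquad z(0)=(a^0,b^0),\qquad z(T)=(a^1,b^1).
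\]
This solution satisfies $z\in C^1([0,T];\mathcal O)$ and
\begin{gather}
v\in C\big([0,T];C^{2,\alpha}(\Ob)\cap M^p_{2,\delta+1}\big),\label{class1}\\
\nabla\q\in C([0,T];L^2(\Omega)),\qquad \lim_{|y|\to\infty}\nabla\q(t,y)=0\quad\text{for all }t.\label{class2}
\end{gather}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{thm1} contains \cite[Theorem 1.1]{LR2}, which gives the same conclusion for some $T$ below any prescribed $T_0>0$. There, $\alpha\le1-\frac3p$, and $\omega_0\in C^{1,\alpha}(\Ob)\cap M^p_{1,\delta+2}\cap M^p_{0,\delta+3}$ is subject to three further pointwise conditions. The last of them makes $\nabla\omega_0$ Lipschitz, so that $\omega_0\in C^{1,\beta}(\Ob)$ for every $\beta<1$.
\item The class \eqref{class1}--\eqref{class2} is that of \cite[Theorem 2.1]{LR2}. The continuity of $\nabla v$ with values in $L^4(\jy^{p(\delta+2)}dy)$, also listed there, follows from \eqref{class1} because $p\le4$.
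\item As in \cite{LR2}, the theorem does not prescribe the vorticity entering through the hull, and the proof obtains it by transporting an extension of $\omega_0$. We do not reprove the uniqueness result of \cite{LR2} for the Cauchy problem, which is not part of the theorem.
\end{enumerate}
\end{remark}

The unknown of our fixed-point problem is a pair $(x,u)$, where $x\in\R^{12}$ is the state at which the control $W(z^0,x)$ aims and $u$ is the non-potential part of the velocity. Given $(x,u)$, we solve an ordinary differential equation for the vehicle. We then correct $x$ by the amount by which the target is missed, and update $u$ by an explicit formula. A fixed point solves the Euler equations and reaches the target.

The ingredients are known; our contribution is to combine them so that the Cauchy theory drops out. The use of Kirchhoff potentials, the extension of the flow across the hull and the perturbation of the potential case are taken from \cite{GR,LR2}, and Schauder's theorem is applied to the Cauchy problem in \cite{GR}. The correction of $x$ is the usual way of deducing a surjectivity statement such as \cite[Lemma 4.1]{GR} from Brouwer's theorem. The formula for $u$ is Weber's \cite{Weber}, which Constantin \cite{Constantin} used to construct Euler flows. The scaling in time is due to Coron \cite{Coron}, and controlled Euler flows (without a body) are obtained as fixed points in \cite{Coron,Glass}.

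Section 2 contains an elliptic estimate, a reformulation of the system without the pressure, and a linear transport estimate. Section 3 derives Theorem \ref{thm1} from them.

\section{The system with vorticity}

We fix $p,\delta,\alpha,\beta$ as in Theorem \ref{thm1}. Constants $C$ depend only on these numbers and on the vehicle. H\"older norms include the supremum norms of the derivatives. With $\jy=(1+|y|^2)^{1/2}$, Kikuchi's space $M^p_{s,\lambda}$ \cite{Kikuchi} is defined by the norm
\[
\norm{u}_{M^p_{s,\lambda}}=\sum_{k=0}^s\norm{\jy^{\lambda+k}\nabla^ku}_{L^p(\Omega)},
\]
and likewise with $2$ in place of $p$. For vorticities, on $\Omega$ or on $\R^3$, we use
\[
\norm{\omega}_*=\norm{\jy^{\delta+3}(|\omega|+|\nabla\omega|)}_{L^p},
\]
which on $\Omega$ is equivalent to the norm of $M^p_{1,\delta+2}\cap M^p_{0,\delta+3}$. Since $W^{1,p}\subset L^\infty$,
\begin{equation}\label{sob}
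|\omega(y)|\le C\norm{\omega}_*\jy^{-3}.
\end{equation}

Besides the interior estimates for the Laplacian \cite{GT}, we use three classical facts from linear elliptic theory.

\begin{enumerate}
\item[(a)] {\em Helmholtz decomposition} \cite[Sections III.1, III.2]{Galdi}. The space
\[
H=\{u\in L^2(\Omega)^3;\ \dv u=0,\ u\cdot n=0\text{ on }\partial\Omega\}
\]
is the orthogonal complement of the space of gradients that belong to $L^2(\Omega)^3$. We denote by $\PP$ the orthogonal projection onto $H$. In particular, $\curl\PP u=\curl u$.

\item[(b)] {\em Exterior Neumann problem} \cite{Folland}. If $g\in C^\infty(\partial\Omega)$ has mean zero, there is a unique harmonic function $\phi\in C^\infty(\Ob)$ that tends to $0$ at infinity and satisfies $\partial_n\phi=g$. Its flux vanishes, so its expansion at infinity has no term in $1/|y|$, and $\nabla^k\phi=O(|y|^{-2-k})$ for all $k\ge0$.

\item[(c)] {\em Schauder estimate} (\cite[Chapters 6, 7]{CDK}; see also \cite[Section 4.5]{Sil}). Let $D$ be a bounded smooth domain, $k\in\{0,1\}$ and $\gamma\in(0,1)$. If $u\in L^2(D)^3$ has its divergence and curl in $C^{k,\gamma}(\overline D)$, and $u\cdot n=0$ on $\partial D$, then $u\in C^{k+1,\gamma}(\overline D)$ and
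\[
\norm{u}_{C^{k+1,\gamma}}\le C_{D,\gamma}\big(\norm{u}_{L^2}+\norm{\dv u}_{C^{k,\gamma}}+\norm{\curl u}_{C^{k,\gamma}}\big).
\]
\end{enumerate}

Velocities will be bounded in the first of the Banach spaces
\[
\cX=H\cap C^{2,\beta}(\Ob)\cap M^p_{2,\delta+1},\qquad
\cY=H\cap C^{2,\alpha}(\Ob)\cap M^2_{1,0},
\]
and will converge in the second.

\begin{lemma}\label{compact}
The space $M^p_{2,\delta+1}$ embeds in $M^2_{1,0}$, and the closed balls of $\cX$ are compact in $\cY$.
\end{lemma}

\begin{proof}
Let $s=2p/(p-2)\ge4$, so that $\jy^{-1}\in L^s(\R^3)$. By H\"older's inequality, for $R\ge0$,
\[
\big\Vert\,|u|+\jy|\nabla u|\,\big\Vert_{L^2(\Omega\cap\{|y|>R\})}
\le\norm{\jy^{-1}}_{L^s(|y|>R)}\norm{u}_{M^p_{2,\delta+1}}.
\]
Taking $R=0$ gives the embedding. A sequence in a closed ball of $\cX$ has a subsequence that converges in $C^2_{loc}(\Ob)$, and by Fatou's lemma the limit is in the same ball. The inequality above, with $R$ large, gives convergence in $M^2_{1,0}$. Interpolation between $L^2$ and $C^{2,\beta}$ then gives convergence in $C^{2,\alpha}(\Ob)$.
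\end{proof}

\subsection{The div-curl system}

Fix $R_0\ge1$ with $\cS\subset B(0,R_0)$, and put $R_1=2R_0+8$. Let $k\in\{0,1\}$ and $\gamma\in\{\alpha,\beta\}$. If $u\in L^2_{loc}(\Ob)^3$ is divergence-free and tangent to $\partial\Omega$, then for all $y\in\Omega$
\begin{equation}\label{local}
\norm{u}_{C^{k+1,\gamma}(\Omega\cap B(y,1))}\le
C\big(\norm{u}_{L^2(\Omega\cap B(y,R_1))}+\norm{\curl u}_{C^{k,\gamma}(\Omega\cap B(y,R_1))}\big).
\end{equation}
For $|y|\ge R_0+2$ this is the interior Schauder estimate in $B(y,2)$ for the equation $\Delta u=-\curl\curl u$. For the other $y$, apply (c) to $\zeta u$ in $\Omega\cap B(0,R_0+4)$, where $\zeta\in C_c^\infty(B(0,R_0+4))$ equals $1$ on $B(0,R_0+3)$. The terms containing $\nabla\zeta$ are controlled by the interior estimate.

\begin{lemma}\label{elliptic}
Let $u$ be divergence-free and tangent to $\partial\Omega$. Assume either that $u\in L^2(\Omega)^3$, or that $u$ is continuous on $\Ob$ and tends to $0$ at infinity. If $\omega=\curl u$ belongs to $C^{1,\gamma}(\Ob)$, with $\gamma\in\{\alpha,\beta\}$, and $\norm{\omega}_*<\infty$, then $u\in H$ and
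\begin{equation}\label{ell}
\norm{u}_{C^{2,\gamma}}+\norm{u}_{M^p_{2,\delta+1}}\le
C\big(\norm{u}_{L^2}+\norm{\omega}_{C^{1,\gamma}}+\norm{\omega}_*\big).
\end{equation}
\end{lemma}

\begin{proof}
The number $N=\sup_y\norm{u}_{L^2(\Omega\cap B(y,R_1))}+\norm{\omega}_{C^{1,\gamma}}+\norm{\omega}_*$ is finite, and $\norm{u}_{C^{2,\gamma}}\le CN$ by \eqref{local}. In particular $u$ is uniformly continuous, so it tends to $0$ at infinity in both cases.

Let $U=\theta u$, where $\theta\in C^\infty(\R^3)$ vanishes near $\cS$ and equals $1$ for $|y|\ge R_0$. By \eqref{sob}, $|\dv U|+|\curl U|\le CN\jy^{-3}$. With $K(y)=y/(4\pi|y|^3)$, we have
\[
U(y)=\int_{\R^3}\big(K(y-\xi)\dv U(\xi)-K(y-\xi)\times\curl U(\xi)\big)\,d\xi ,
\]
since the difference of the two sides is harmonic and tends to $0$ at infinity. Choose $\kappa$ with $1+\delta+\frac3p<\kappa<2$. By homogeneity,
\[
|U(y)|\le CN\int_{\R^3}|y-\xi|^{-2}|\xi|^{-1-\kappa}\,d\xi\le CN|y|^{-\kappa}.
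\]
Hence $\norm{\jy^{\delta+1}u}_{L^p}\le CN$.

For $R\ge2R_0$, let $D_R=\{R<|y|<2R\}$ and $D_R'=\{R/2<|y|<4R\}$. The interior $L^p$ estimate \cite[Theorem 9.11]{GT} for $\Delta u=-\curl\omega$ gives, after scaling,
\[
R\norm{\nabla u}_{L^p(D_R)}+R^2\norm{\nabla^2u}_{L^p(D_R)}\le
C\big(\norm{u}_{L^p(D_R')}+R^2\norm{\nabla\omega}_{L^p(D_R')}\big).
\]
Multiply by $R^{\delta+1}$, take $p$-th powers and sum over $R=2^jR_0$, $j\ge1$. Using the $C^2$ bound for $|y|\le2R_0$, we obtain $\norm{u}_{M^p_{2,\delta+1}}\le CN$. Thus $u\in L^2$ by Lemma \ref{compact}, and \eqref{ell} follows.
\end{proof}

\subsection{Elimination of the pressure}

Let $\Phi_1,\dots,\Phi_6$ and $\psi_1,\dots,\psi_m$ be the harmonic functions given by (b) with
\[
(\partial_n\Phi_1,\dots,\partial_n\Phi_6)=(n,\,y\times n),\qquad \partial_n\psi_j=\chi_j .
\]
Their gradients belong to $C^{2,\beta}(\Ob)\cap M^p_{2,\delta+1}$. For $(b,w,u)\in\R^6\times\R^m\times\cY$, with $b=(l,r)$, we set
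\begin{equation}\label{dec}
v=u+\sum_{i=1}^6b_i\nabla\Phi_i+\sum_{j=1}^mw_j\nabla\psi_j,\qquad
V=v-l-r\times y,\qquad f=(V\cdot\nabla)v+r\times v .
\end{equation}
Then $v$ satisfies \eqref{S2}--\eqref{S4}. Since $V/\jy$ is bounded and $v\in M^2_{1,0}$, the map $(b,w,u)\mapsto f$ is a continuous quadratic map into $L^2(\Omega)^3$. A direct computation gives
\begin{equation}\label{lamb}
f=(\curl u)\times V+\nabla\big(V\cdot v-\tfrac12|v|^2\big),\qquad
\dv f=\sum_{i,j}\partial_iv_j\,\partial_jv_i .
\end{equation}
Finally, let $\mathcal J$ be the positive definite matrix
\[
\mathcal J=\begin{pmatrix}m_0\,Id&0\\0&J_0\end{pmatrix}
+\Big(\int_\Omega\nabla\Phi_i\cdot\nabla\Phi_k\Big)_{1\le i,k\le6}.
\]

\begin{proposition}\label{pressure}
Let $b,w$ be of class $C^1$ on $[0,1]$, and let $u\in C([0,1];\cY)\cap C^1([0,1];H)$ satisfy
\begin{equation}\label{equ}
\partial_tu=-\PP\big((\curl u)\times V\big).
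\end{equation}
Then there is a pressure $\q$, satisfying \eqref{class2} with $T=1$, such that $(v,\q)$ is a classical solution of \eqref{S1}--\eqref{S4}. For this pressure, Newton's laws \eqref{S5} are equivalent to
\begin{equation}\label{eqb}
\mathcal Jb'=-\Big(\int_\Omega\Big(f+\sum_jw_j'\nabla\psi_j\Big)\cdot\nabla\Phi_i\Big)_{1\le i\le6}
-\begin{pmatrix}m_0r\times l\\ r\times J_0r\end{pmatrix}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{lamb} and \eqref{equ}, $\PP(\partial_tv+f)=0$. Hence $\partial_tv+f=-\nabla\q$ with $\nabla\q\in C([0,1];L^2)$, which is \eqref{S1}. The field $\partial_tu\in C([0,1];H)$ has its curl in $C([0,1];C^{0,\alpha}_{loc}(\Ob))$, by \eqref{equ}. By \eqref{local} with $k=0$, both $\partial_tv$ and $\nabla\q$ belong to $C([0,1];C^{1,\alpha}_{loc}(\Ob))$, so the solution is classical.

Fix $t$. By \eqref{lamb}, $|\Delta\q|\le|\nabla v|^2$. Moreover $\nabla v$ tends to $0$ at infinity, being uniformly continuous and square integrable. The interior gradient estimate gives
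\[
|\nabla\q(y)|\le C\big(\norm{\nabla\q}_{L^2(B(y,1))}+\norm{\Delta\q}_{L^\infty(B(y,1))}\big)\to0
\qquad\text{as }|y|\to\infty .
\]
Thus $\q=o(|y|)$. As $\nabla\Phi_i=O(|y|^{-3})$, Green's formula has no term at infinity, and
\[
\int_{\partial\Omega}\q\,\partial_n\Phi_i\,d\sigma=\int_\Omega\nabla\q\cdot\nabla\Phi_i
=-\int_\Omega(\partial_tv+f)\cdot\nabla\Phi_i .
\]
Since $\partial_tu\in H$ is orthogonal to $\nabla\Phi_i$, this identity turns \eqref{S5} into \eqref{eqb}.
\end{proof}

Equation \eqref{equ} holds when $u=0$. The motion without vorticity in (H) is therefore governed by \eqref{S6} and \eqref{eqb} with $u=0$.

\subsection{The operator}

We now solve \eqref{equ} as a {\em linear} equation, with $V$ given. The initial value is a field $u_0\in\cX$ such that
\[
N_0:=\norm{u_0}_{\cX}+\norm{\curl u_0}_*<\infty .
\]
For $A>0$, let
\[
\mathcal F_A=\big\{(b,w,u)\in C([0,1];\R^6\times\R^m\times\cY);\ |b(t)|+|w(t)|+\norm{u(t)}_{\cX}\le A\text{ for all }t\big\},
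\]
with the topology of $C([0,1];\R^6\times\R^m\times\cY)$. Constants $C_A$ may depend on $A$, but not on $u_0$.

\begin{proposition}\label{transport}
There is a continuous map $(b,w,u)\mapsto\hat u$ from $\mathcal F_A$ to $C([0,1];H)$ such that $\hat u\in C^1([0,1];H)$ and, with $V$ given by \eqref{dec},
\begin{gather}
\partial_t\hat u=-\PP\big((\curl\hat u)\times V\big),\qquad \hat u(0)=u_0,\label{lin}\\
\norm{\hat u(t)}_{\cX}+\norm{\partial_t\hat u(t)}_{L^2}\le C_AN_0\qquad\text{for all }t\in[0,1].\label{bound}
\end{gather}
Moreover, $t\mapsto\curl\hat u(t)$ is continuous for the norm $\norm{\cdot}_*$.
\end{proposition}

\begin{proof}
Let $\pi$ be a linear extension operator from $\Ob$ to $\R^3$ that is bounded for the $C^{2,\alpha}$ and $C^{2,\beta}$ norms (the usual one, by local reflections). Extend $V$ to $\R^3$ as $V=\pi v-l-r\times y$, and let $X$ be its flow:
\[
\partial_sX(s;t,y)=V(s,X(s;t,y)),\qquad X(t;t,y)=y .
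\]
The extended field need not be divergence-free. The functions $V,\nabla V,\nabla^2V$ are continuous in $(t,y)$, and $\norm{\nabla V(t)}_{C^{1,\beta}(\R^3)}\le C_A$. Hence $X$ is defined on $[0,1]^2\times\R^3$, and $X,\nabla X,\nabla^2X$ are continuous. We have
\begin{equation}\label{flow}
\norm{\nabla X(s;t,\cdot)}_{C^{1,\beta}(\R^3)}\le C_A,\qquad
\big|\langle X(s;t,y)\rangle-\jy\big|\le C_A .
\end{equation}
Indeed, Gronwall's lemma, applied to $\partial_s\nabla X=\nabla V(s,X)\nabla X$ and to its derivative, bounds in turn $\nabla X$, $\nabla^2X$ and the H\"older seminorm of $\nabla^2X$. The second bound follows from $|y\cdot V|=|y\cdot(\pi v-l)|\le C_A|y|$.

Let $Y(t,y)=X(0;t,y)$, so that $\partial_tY+(V\cdot\nabla)Y=0$. With $g=\pi u_0$, define $\hat u$ by Weber's formula
\[
\mu=\sum_{j=1}^3g_j(Y)\nabla Y_j,\qquad \hat u(t)=\PP\big(\mu(t)|_\Omega\big).
\]
Put $\omega=\curl\mu$, which equals $\curl\hat u$ in $\Omega$. By the chain rule,
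\begin{equation}\label{cauchy}
\omega=\sum_{(i,j,k)}(\curl g)_i(Y)\,\nabla Y_j\times\nabla Y_k ,
\end{equation}
where the sum runs over the cyclic permutations of $(1,2,3)$. Hence, by \eqref{flow},
\begin{equation}\label{point}
|\mu|\le C_A|g(Y)|,\qquad \jy^{\delta+3}(|\omega|+|\nabla\omega|)\le C_A\,G(Y),
\end{equation}
where $G=\jy^{\delta+3}(|\curl g|+|\nabla\curl g|)$. Since $\cS$ is bounded, $\norm{g}_{L^2(\R^3)}+\norm{G}_{L^p(\R^3)}\le CN_0$. The inverse $X(t;0,\cdot)$ of $Y(t,\cdot)$ has Jacobian at most $C_A$. A change of variables in \eqref{point}, and the use of \eqref{flow} in \eqref{cauchy}, therefore give
\[
\norm{\mu(t)}_{L^2}+\norm{\omega(t)}_*+\norm{\omega(t)}_{C^{1,\beta}}\le C_AN_0 .
\]
Lemma \ref{elliptic} now yields $\norm{\hat u(t)}_{\cX}\le C_AN_0$, and \eqref{sob} yields
\begin{equation}\label{dom}
|\omega\times V|\le C_AN_0\jy^{-2}\in L^2(\R^3).
\end{equation}

Each term of $\mu$ has the form $c\nabla d$, where $c$ and $d$ are annihilated by $\partial_t+V\cdot\nabla$. For such a term,
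\[
\partial_t(c\nabla d)=-(V\cdot\nabla c)\nabla d-c\nabla(V\cdot\nabla d)
=-(\nabla c\times\nabla d)\times V-\nabla(c\,V\cdot\nabla d).
\]
Summing, we get $\partial_t\mu=-\omega\times V-\nabla(V\cdot\mu)$. Thus $\mu(t)-g+\int_0^t\omega\times V\,ds$ is a gradient, and it belongs to $L^2$. Applying $\PP$, we obtain
\begin{equation}\label{duh}
\hat u(t)=u_0-\int_0^t\PP(\omega\times V)\,ds .
\end{equation}
By \eqref{dom} and dominated convergence, $\omega\times V\in C([0,1];L^2)$. So $\hat u\in C^1([0,1];H)$, and \eqref{lin} and \eqref{bound} hold.

Two continuity statements remain. Along a convergent sequence in $\mathcal F_A$, the fields $V$ and $\nabla V$ converge locally uniformly, so $Y$ and $\nabla Y$ converge pointwise. By \eqref{cauchy} and \eqref{dom}, $\omega\times V$ converges in $L^2((0,1)\times\Omega)$. By \eqref{duh}, $\hat u$ converges in $C([0,1];H)$.

Lastly, $\omega$ and $\nabla\omega$ are continuous in $(t,y)$. By \eqref{flow} and \eqref{point}, the region $\jy>R$ contributes at most $C_A\norm{G}_{L^p(\jy>R-C_A)}$ to $\norm{\omega(t)}_*$. This bound does not depend on $t$ and tends to $0$ as $R\to\infty$. Hence $t\mapsto\omega(t)$ is continuous for $\norm{\cdot}_*$.
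\end{proof}

\section{Proof of the main result}

Take $\eta_0$ and $W$ from (H) for the time $1$; we may assume $\eta_0\le1$. Set
\[
\eta=\eta_0/3,\qquad B=\{x\in\R^{12};\ |x|\le2\eta\}\subset\mathcal O .
\]
Then $W$ is defined and continuous on $B\times B$. We first treat small data on the time interval $[0,1]$, and then rescale.

\medskip
\noindent{\sc Step 1. Small data.} For $\rho\in(0,1]$, let $\cK_\rho$ be the set of maps $u:[0,1]\to\cX$ such that
\[
\norm{u(t)}_{\cX}\le\rho,\qquad \norm{u(t)-u(s)}_{L^2}\le|t-s|\qquad\text{for all }s,t\in[0,1].
\]
A closed ball of $\cX$ is compact in $\cY$ by Lemma \ref{compact}, so the distances of $L^2$ and of $\cY$ are uniformly equivalent on it. By Ascoli's theorem, $\cK_\rho$ is a nonempty compact convex subset of $C([0,1];\cY)$, and its topology is also the one induced by $C([0,1];H)$.

Given $(z^0,x,u)\in B\times B\times C([0,1];\cY)$, put $w=W(z^0,x)$. Let $z=(a,b)$ solve the ordinary differential equations \eqref{S6} and \eqref{eqb} in $\mathcal O$, with $z(0)=z^0$. Their right-hand side and its derivative in $z$ are continuous in $(t,z)$ and in the parameters $(z^0,x,u)$. Therefore the parameters for which $z$ exists on $[0,1]$ form an open set, on which $z\in C([0,1];\R^{12})$ depends continuously on them. By (H), this set contains the compact set $B\times B\times\{0\}$, and $z(1)=x$ there. Consequently there are $\rho\in(0,1]$ and $A>0$ such that, for all $(z^0,x,u)\in B\times B\times\cK_\rho$, the solution exists on $[0,1]$ and
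\begin{equation}\label{miss}
|z(1)-x|\le\eta,\qquad (b,w,u)\in\mathcal F_A .
\end{equation}

Now fix $z^0,z^1\in\R^{12}$ and $u_0\in\cX$ such that, with the constant $C_A$ of \eqref{bound},
\begin{equation}\label{small}
|z^0|\le\eta,\qquad |z^1|\le\eta,\qquad C_A\big(\norm{u_0}_{\cX}+\norm{\curl u_0}_*\big)\le\rho .
\end{equation}
For $(x,u)\in B\times\cK_\rho$, let $w$ and $z$ be as above, let $\hat u$ be given by Proposition \ref{transport}, and set
\[
\mathcal T(x,u)=\big(x+z^1-z(1),\ \hat u\big).
\]
The first component lies in $B$ by \eqref{miss}. The second lies in $\cK_\rho$ by \eqref{bound}, \eqref{small} and $\rho\le1$. Both depend continuously on $(x,u)$. By Schauder's theorem, the map $\mathcal T$ of the compact convex set $B\times\cK_\rho$ into itself has a fixed point $(x,u)$.

At this point $z(1)=z^1$ and $\hat u=u$. By \eqref{lin}, $u$ solves \eqref{equ} with $u(0)=u_0$. Since $b$ solves \eqref{eqb}, Proposition \ref{pressure} provides a classical solution of \eqref{S1}--\eqref{S6} on $[0,1]$ that satisfies \eqref{class2}. It takes the vehicle from $z^0$ to $z^1$, and since $w(0)=0$,
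\begin{equation}\label{init}
v(0)=u_0+\sum_ib_i(0)\nabla\Phi_i .
\end{equation}
Finally, \eqref{ell} with $\gamma=\alpha$ gives
\[
\norm{u(t)-u(s)}_{M^p_{2,\delta+1}}\le C\big(\norm{u(t)-u(s)}_{\cY}+\norm{\curl u(t)-\curl u(s)}_*\big).
\]
The right-hand side tends to $0$ as $s\to t$, by the last assertion of Proposition \ref{transport}. Thus \eqref{class1} holds on $[0,1]$.

\medskip
\noindent{\sc Step 2. Scaling.} Let the data be as in Theorem \ref{thm1}. By \eqref{v0}, the field $u_*=v_0-\sum_ib^0_i\nabla\Phi_i$ is divergence-free, is tangent to $\partial\Omega$, tends to $0$ at infinity and has curl $\omega_0$. So $u_*\in\cX$ by Lemma \ref{elliptic}. As $|a^0|,|a^1|<\eta$, the data
\[
z^0=(a^0,Tb^0),\qquad z^1=(a^1,Tb^1),\qquad u_0=Tu_*
\]
satisfy \eqref{small} for every sufficiently small $T>0$. Let $(a,b,v,\q,w)$ be the solution given by Step 1. By \eqref{init}, $v(0)=Tv_0$. The functions
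\[
a(t/T),\qquad T^{-1}b(t/T),\qquad T^{-1}v(t/T,y),\qquad T^{-2}\q(t/T,y),\qquad T^{-1}w(t/T)
\]
solve \eqref{S1}--\eqref{S6} on $[0,T]$ and have the same regularity. The new control vanishes at $t=0$, the initial fluid velocity is $v_0$, and the vehicle goes from $(a^0,b^0)$ to $(a^1,b^1)$. This proves Theorem \ref{thm1}. \qed

\begin{thebibliography}{99}

\bibitem{Constantin} P.~Constantin. An Eulerian-Lagrangian approach for incompressible fluids: local theory. {\em J. Amer. Math. Soc.}, 14:263--278, 2001.

\bibitem{Coron} J.-M. Coron. On the controllability of 2-D incompressible perfect fluids. {\em J. Math. Pures Appl.}, 75:155--188, 1996.

\bibitem{CDK} G.~Csat\'o, B.~Dacorogna, and O.~Kneuss. {\em The Pullback Equation for Differential Forms}. Birkh\"auser, 2012.

\bibitem{Folland} G.~B. Folland. {\em Introduction to Partial Differential Equations}. Princeton University Press, second edition, 1995.

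\bibitem{Galdi} G.~P. Galdi. {\em An Introduction to the Mathematical Theory of the Navier-Stokes Equations. Steady-State Problems}. Springer, second edition, 2011.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. {\em Elliptic Partial Differential Equations of Second Order}. Springer, second edition, 1983.

\bibitem{Glass} O.~Glass. Exact boundary controllability of 3-D Euler equation. {\em ESAIM Control Optim. Calc. Var.}, 5:1--44, 2000.

\bibitem{GKS} O.~Glass, J.~J. Kolumb\'an, and F.~Sueur. External boundary control of the motion of a rigid body immersed in a perfect two-dimensional fluid. {\em Anal. PDE}, 13(3):651--684, 2020.

\bibitem{GR} O.~Glass and L.~Rosier. On the control of the motion of a boat. {\em Math. Models Methods Appl. Sci.}, 23(4):617--670, 2013.

\bibitem{Kikuchi} K.~Kikuchi. The existence and uniqueness of nonstationary ideal incompressible flow in exterior domains in $\R^3$. {\em J. Math. Soc. Japan}, 38:575--598, 1986.

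\bibitem{LR1} R.~Lecaros and L.~Rosier. Control of underwater vehicles in inviscid fluids. I. Irrotational flows. {\em ESAIM Control Optim. Calc. Var.}, 20(3):662--703, 2014.

\bibitem{LR2} R.~Lecaros and L.~Rosier. Control of underwater vehicles in inviscid fluids. II. Flows with vorticity. {\em ESAIM Control Optim. Calc. Var.}, 22(4):1325--1352, 2016. Statements are numbered as in arXiv:1605.09570.

\bibitem{Sil} S.~Sil. Regularity for elliptic systems of differential forms and applications. {\em Calc. Var. Partial Differential Equations}, 56, 2017. arXiv:1712.04904.

\bibitem{Weber} H.~Weber. Ueber eine Transformation der hydrodynamischen Gleichungen. {\em J. Reine Angew. Math.}, 68:286--292, 1868.

\end{thebibliography}

\end{document}
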